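\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diag}{\mathrm{Diag}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Loewner equations with time-dependent eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Consider a Herglotz vector field $(\alpha_1(t)z_1,\dots,\alpha_N(t)z_N)+O(|z|^2)$ on the unit ball of $\C^N$, where $\Re\alpha_N\le\dots\le\Re\alpha_1\le0$ and no bound is imposed on the ratios of these rates. We prove that it has a Loewner chain with range $\C^N$ if and only if $\int_0^\infty\Re\alpha_1=-\infty$. This holds unconditionally for $N=2$. For $N\ge3$ it holds under a separation condition, satisfied whenever the ratios of consecutive rates have limits, finite or not. In every dimension we also characterize the attracting linear parts of this form for which all fields have normal chains.
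\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Loewner's parametric method, which dates from 1923, describes increasing families of univalent mappings by means of a non-autonomous vector field. For its development on the unit ball $\B\subset\C^N$, $N\ge 2$, see \cite{GHKK,BCD,ABHK}.

In this paper a {\sl Herglotz vector field} is a mapping $H\colon\B\times[0,\infty)\to\C^N$, holomorphic in $z$ and measurable in $t$, such that
\[
H(z,t)=\Lambda(t)z+O(|z|^2),\qquad \Re\langle H(z,t),z\rangle\le0,
\]
where the {\sl linear part} $\Lambda(t)$ is locally bounded. The flow of $\dot z=H(z,t)$ is an {\sl evolution family} $(\ph_{s,t})_{0\le s\le t}$ of univalent self-mappings of $\B$. We set $L_{s,t}=d_0\ph_{s,t}$.

A {\sl Loewner chain} for $H$ is a family of univalent mappings $f_s\colon\B\to\C^N$ with $f_s=f_t\circ\ph_{s,t}$ for $s\le t$. By \cite{ABHK}, such chains are exactly the locally Lipschitz univalent solutions of the Loewner PDE
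\[
\frac{\partial f_t(z)}{\partial t}=-d_zf_t\,H(z,t).
\]
A chain always exists \cite{ABW}, and its {\sl range} $\bigcup_sf_s(\B)$ is determined by $H$ up to biholomorphism. The chain is {\sl normal} if $f_s(z)=L_{0,s}^{-1}z+O(|z|^2)$ and the family $(L_{0,s}f_s)$ is locally uniformly bounded.

Our starting point is the following result of Arosio \cite{Ar1}. An analogous result was found independently by Voda \cite{Vo}.

\begin{theorem}\label{old}
Let $\Lambda=\Diag(\alpha_1,\dots,\alpha_N)$ be constant, with $\Re\alpha_N\le\dots\le\Re\alpha_1<0$. Then $H$ has a Loewner chain with range $\C^N$. The chain can be taken normal if there are no real resonances, that is, if $\Re(\sum_lI_l\alpha_l)\ne\Re\alpha_j$ for all $j$ and all multi-indices $I$ with $|I|\ge2$.
\end{theorem}

When $\Lambda$ depends on time, the range is known to be $\C^N$ under {\sl bunching} conditions, which bound the fastest rate of contraction by $\ell$ times the slowest one. Arosio \cite{Ar2} treated $\ell<2$, and reduced the case of an arbitrary finite $\ell$ to Bedford's conjecture on non-autonomous basins. After partial results such as \cite{JV,Wo,Pe,AAM}, an affirmative solution of that conjecture was published by Bera and Verma \cite{BV}. Boc Thaler \cite{BT} recently extended it in $\C^2$ to certain sequences without a uniform lower bound, still assuming bunching. On the other hand, Forn\ae ss \cite{Fo} constructed non-uniform basins which are not Euclidean. It is thus natural to ask whether the ordering of the eigenvalues in Theorem~\ref{old} can replace bunching altogether.

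\begin{problem}\label{problem}
Let $\Lambda(t)=\Diag(\alpha_1(t),\dots,\alpha_N(t))$, and set $a_j=-\Re\alpha_j$. Assume that $0\le a_1\le\dots\le a_N$ and $\int_0^\infty a_1=\infty$. Is there a Loewner chain with range $\C^N$?
\end{problem}

Our main theorem concerns block diagonal linear parts
\[
\Lambda(t)=\Diag(\Lambda_1(t),\dots,\Lambda_p(t)),
\]
with blocks of fixed sizes $n_1,\dots,n_p$. Let $m_i(t)$ and $k_i(t)$ be the minimum and the maximum of $-\Re\langle\Lambda_i(t)v,v\rangle$ over $|v|=1$. Set
\[
m=\min_im_i,\qquad \mu(t)=\int_0^tm,\qquad K_i=\max_{j\le i}k_j,\qquad \gamma_i=\min_{j>i}m_j-K_i .
\]
Thus $\gamma_i$ is the gap, possibly negative, between the first $i$ blocks and the others.

\begin{theorem}\label{main}
Assume that $\mu(t)\to\infty$, and that there are $\ell\ge1$ and $\delta>0$ with $\ell+\delta<2$ such that $k_i\le\ell m_i$ for every $i$ and
\begin{equation}\label{sep}
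\sup_{s\ge0}\int_s^\infty K_i(t)\exp\Big(-\delta\mu(t)-\int_s^t\gamma_i\Big)\,dt<\infty,\qquad 1\le i<p .
\end{equation}
Then $H$ has a Loewner chain $f_s(z)=L_{0,s}^{-1}z+O(|z|^2)$ with range $\C^N$. A family of holomorphic mappings $g_s\colon\B\to\C^N$ satisfies $g_s=g_t\circ\ph_{s,t}$ for all $s\le t$ if and only if $g_s=\Psi\circ f_s$ for an entire mapping $\Psi$.
\end{theorem}

The case $p=1$ is the result of \cite{Ar2} quoted above. For diagonal linear parts we obtain a necessary and sufficient condition.

\begin{corollary}\label{diag}
Let $\Lambda(t)=\Diag(\alpha_1(t),\dots,\alpha_N(t))$ and $a_j=-\Re\alpha_j$. Assume one of the following:
\begin{enumerate}
\item $N=2$ and $a_1\le ca_2$ for a constant $c<2$;
\item $0<a_1\le\dots\le a_N$, and each ratio $a_{j+1}/a_j$ has a limit in $[1,+\infty]$ as $t\to\infty$;
\item $a_1\le\dots\le a_N$, and $\int_0^\infty a_{N-1}e^{-\delta\mu}\,dt<\infty$ for some $\delta<1$.
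\end{enumerate}
Then $H$ has a Loewner chain with range $\C^N$ if and only if $\int_0^\infty a_1=\infty$.
\end{corollary}

No case restricts the growth of $a_N$, and case (2) restricts the growth of none of the rates. It contains the first assertion of Theorem~\ref{old}. It also applies to the rates $(1,e^t,e^{e^t})$ and to the bounded, permanently resonant rates $(\frac1{t+1},1,1,2)$, which satisfy no bunching condition. For uniformly attracting sequences, a one-sided condition like (1) was used by Peters \cite{Pe}. Our proofs do not rely on \cite{BV}.

Problem~\ref{problem} is therefore solved for $N=2$. We do not solve it completely for $N\ge3$, since we do not know whether \eqref{sep} can be dropped for ordered rates. Roughly speaking, the case left open is that of two consecutive rates which repeatedly stay together while contracting by an amount exponential in $\mu$, and then move apart.

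The second assertion of Theorem~\ref{old} extends to a characterization with no additional hypothesis. Write $I\cdot a=\sum_lI_la_l$.

\begin{theorem}\label{normal}
Let $\Lambda(t)$ be as in Problem~\ref{problem}. The following are equivalent.
\begin{enumerate}
\item Every Herglotz vector field with linear part $\Lambda$ has a normal Loewner chain.
\item There are $\tau,K>0$ and signs $\sigma_{I,j}=\pm1$ such that, whenever $\mu(t)-\mu(s)=\tau$,
\[
\int_s^ta_N\le K\quad\text{and}\quad \sigma_{I,j}\int_s^t(I\cdot a-a_j)\ge1\quad\text{for all $j$ and all $|I|\ge2$.}
\]
\end{enumerate}
In this case the normal chain can be taken with range $\C^N$.
\end{theorem}

For constant $\Lambda$, condition (2) is the absence of real resonances.

The proof of Theorem~\ref{old} in \cite{Ar1} conjugates the evolution family to polynomial triangular automorphisms of bounded degree. Without bunching, resonances of arbitrarily high degree occur. We use instead the cone method from the theory of strong stable foliations \cite{HPS}, with a separate discretization of time for each $i$, chosen so that we never divide by the faster eigenvalues. This gives a conjugation to a triangular family which is not polynomial. Its range is then shown to be a tower of affine bundles.

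We conclude with examples of
\begin{enumerate}
\item a field on the ball of $\C^2$ with diagonal linear part and $a_1,a_2\ge1$ whose range is not biholomorphic to $\C^2$, so that the rates cannot be allowed to exchange their order freely;
\item a field on the ball of $\C^3$ with ordered rates, satisfying \eqref{sep} with $\ell=\delta=1$, for which the tower of bundles breaks down.
\end{enumerate}

\section{Preliminaries}

The symbol $\B$ denotes the unit ball in any dimension. We put $N_i=n_1+\dots+n_i$, and we write $z^{\le i}\in\C^{N_i}$ for the first $i$ blocks of $z\in\C^N$.

By \cite[Lemma 1.2]{GHKK} we have $|H(z,t)|\le4r(1-r)^{-2}\|\Lambda(t)\|$ for $|z|\le r<1$. Hence the equation $\dot z=H(z,t)$ has unique solutions. They remain in $\B$ because $|z(t)|$ does not increase. The matrix $L_{s,t}$ is block diagonal, and differentiating the squared norm shows that its $i$-th block satisfies
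\begin{equation}\label{linear}
e^{-\int_s^tk_i}|v|\le|L^{(i)}_{s,t}v|\le e^{-\int_s^tm_i}|v| .
\end{equation}

The next estimate goes back to Gurganus \cite{Gu}.

\begin{lemma}\label{decay}
If $|z|\le r<1$, then $|\ph_{s,t}(z)|\le|z|\exp\big(-\frac{1-r}{1+r}(\mu(t)-\mu(s))\big)$.
\end{lemma}
\begin{proof}
For $|v|=1$ the function $\zeta\mapsto-\langle H(\zeta v,t),v\rangle/\zeta$ is holomorphic in the unit disc. Its real part is nonnegative, and is at least $m(t)$ at the origin. Harnack's inequality gives $\Re\langle H(z,t),z\rangle\le-\frac{1-r}{1+r}m(t)|z|^2$ for $|z|\le r$. Now integrate along the flow.
\end{proof}

\begin{lemma}\label{cauchy}
There is an absolute constant $C_0$ such that every holomorphic mapping $\ph\colon\B\to2\B$ satisfies $\|d_z\ph-d_w\ph\|\le C_0|z-w|$ for $|z|,|w|\le1/2$.
\end{lemma}
\begin{proof}
The Cauchy estimates give $\|d_z\ph\|\le8$ for $|z|\le3/4$. A second application gives the claim with $C_0=32$.
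\end{proof}

\begin{lemma}\label{koebe}
Let $g\colon r\B\to\C^n$ be holomorphic, $\B\subset\C^n$, and $g(0)=0$.
\begin{enumerate}
\item If $\|dg-\id\|\le\theta<1$, then $g$ is univalent and $g(r\B)\supset(1-\theta)r\B$.
\item If $|g(z)-z|\le C|z|^2$, there is $\rho=\rho(r,C)>0$ such that $g$ is univalent on $\rho\B$ and $g(\rho\B)\supset\frac\rho2\B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the contraction principle. Part (2) follows from (1) and the Cauchy estimates.
\end{proof}

\section{Triangular families}\label{triangular}

\begin{definition}
A {\sl triangular family} is a family $(\psi_{s,t})_{0\le s\le t}$ of holomorphic mappings $\B\to\C^N$ with the following properties.
\begin{itemize}
\item[(T1)] $|\psi_{s,t}(z)|\le2|z|$, and $\psi_{s,t}\to0$ uniformly as $t\to\infty$.
\item[(T2)] $\psi_{s,s}=\id$, and $\psi_{t,t'}\circ\psi_{s,t}=\psi_{s,t'}$ on $\frac12\B$ for $s\le t\le t'$.
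\item[(T3)] $\psi_{s,t}(z)^{\le i}$ depends only on $z^{\le i}$, for every $i$.
\item[(T4)] There are $\lambda\in[1,2)$ and continuous, nondecreasing, unbounded functions $\nu_i$ such that the $i$-th diagonal block $L$ of $d_0\psi_{s,t}$ satisfies
\[
e^{-\lambda(\nu_i(t)-\nu_i(s))}|u|\le|Lu|\le e^{-(\nu_i(t)-\nu_i(s))}|u| .
\]
\end{itemize}
\end{definition}

By (T3), such a family induces mappings $\psi^i_{s,t}$ on the unit ball of $\C^{N_i}$, which again satisfy (T1) and (T2). For $(w,u)\in\C^{N_{i-1}}\times\C^{n_i}$ we write
\[
\psi^i_{s,t}(w,u)=\big(\psi^{i-1}_{s,t}(w),\theta^i_{s,t}(w,u)\big).
\]
Fix $0<\eps<1/4$ so small that $a=e^{-\lambda}-2C_0\eps$ and $b=e^{-1}+2C_0\eps$ satisfy $b^2<a$. In particular $b<1$. By Lemma~\ref{cauchy} and (T4), for $(w,u),(w,u')\in2\eps\B$ we have
\begin{align}
|\theta^i_{s,t}(w,u)-\theta^i_{s,t}(w,u')|&\ge a|u-u'|&&\text{if }\nu_i(t)-\nu_i(s)\le1,\label{lower}\\
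|\theta^i_{s,t}(w,u)-\theta^i_{s,t}(w,u')|&\le b|u-u'|&&\text{if }\nu_i(t)-\nu_i(s)=1.\label{upper}
\end{align}

Each $\psi^i_{s,t}$ is univalent on $\eps\B$. Indeed, given two distinct points, let $j$ be the first block in which they differ. Divide $[s,t]$ into intervals on which $\nu_j$ increases by at most $1$. The earlier blocks of the two trajectories agree at all times, so \eqref{lower} shows that their $j$-th blocks remain different.

An {\sl orbit} of $\psi^i$ is a curve $t\mapsto\psi^i_{s,t}(z)$, $t\ge s$, with $|z|<\eps$. It stays in $2\eps\B$ and tends to $0$. Let $\Omega_i$ be the set of orbits, where two orbits are identified if they agree for large $t$. The natural maps $\omega^i_s\colon\eps\B\to\Omega_i$ are injective, and $\omega^i_s=\omega^i_t\circ\psi^i_{s,t}$ for all large $t$. They are thus charts for a complex structure on $\Omega_i$. This is the abstract basin of \cite{FS}. Let $\Omega_0$ be a point. Forgetting the last block defines holomorphic projections $\Omega_i\to\Omega_{i-1}$.

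\begin{proposition}\label{tower}
For each $i$ the projection $\Omega_i\to\Omega_{i-1}$ is a trivial holomorphic bundle with fiber $\C^{n_i}$. In particular $\Omega_p$ is biholomorphic to $\C^N$.
\end{proposition}
\begin{proof}
We argue by induction on $i$, so that $\Omega_{i-1}$ is biholomorphic to $\C^{N_{i-1}}$. On each fiber we use the classical Koenigs limit, as in \cite{Wo}.

Choose times $t_j\to\infty$ with $\nu_i(t_{j+1})-\nu_i(t_j)=1$. The open sets $V_n=\omega^{i-1}_{t_n}(\frac\eps4\B)$ cover $\Omega_{i-1}$. Fix $n$. For $|w|<\eps/4$ and $j\ge n$ put $(w_j,v_j)=\psi^i_{t_n,t_j}(w,0)\in\frac\eps2\B$, and define
\[
T_j(u)=\theta^i_{t_j,t_{j+1}}(w_j,v_j+u)-v_{j+1},\quad |u|<\eps/2,\qquad D_j=d_0T_j .
\]
These depend holomorphically on $w$. By \eqref{lower}, \eqref{upper} and Lemma~\ref{cauchy},
\[
|T_j(u)|\le b|u|,\qquad a|u|\le|D_ju|\le b|u|,\qquad|T_j(u)-D_ju|\le C_0|u|^2 .
\]
Write $D_{j,l}=D_{l-1}\cdots D_j$ and $T_{j,l}=T_{l-1}\circ\dots\circ T_j$. Then
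\[
|D_{j,l+1}^{-1}T_{j,l+1}(u)-D_{j,l}^{-1}T_{j,l}(u)|\le C_0a^{-1}(b^2/a)^{l-j}|u|^2 .
\]
Hence $g_j=\lim_{l}D_{j,l}^{-1}T_{j,l}$ exists and is holomorphic in $(w,u)$. It satisfies $g_{j+1}\circ T_j=D_jg_j$ and $|g_j(u)-u|\le C_0|u|^2/(a-b^2)$. By Lemma~\ref{koebe} there is $\rho>0$, independent of $j$ and $w$, such that $g_j$ is univalent on $\rho\B$ and $g_j(\rho\B)\supset\frac\rho2\B$.

A point of $\Omega_i$ above $\omega^{i-1}_{t_n}(w)$ is an orbit whose value at time $t_j$, for large $j$, is $(w_j,v_j+u_j)$, with $u_{j+1}=T_j(u_j)$ and $u_j\to0$. Conversely, every $u_j\in\frac\eps2\B$ with $j\ge n$ determines such a point. The vector
\begin{equation}\label{koenigs}
G_n=D_{n,j}^{-1}g_j(u_j)=\lim_{l\to\infty}D_{n,l}^{-1}u_l
\end{equation}
does not depend on the large index $j$, and defines a holomorphic mapping on the preimage of $V_n$. On each fiber $G_n$ is injective, since $u_j\to0$. It is also onto $\C^{n_i}$, since $\|D_{n,j}\|\le b^{j-n}\to0$. Thus $G_n$ trivializes the projection over $V_n$.

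Consider a fiber over $V_n\cap V_{n'}$. The $l$-th approximants of $G_n$ and $G_{n'}$ in \eqref{koenigs} are invertible affine functions of the $i$-th block of the orbit at time $t_l$. So they differ by an affine map $A_l$ of $\C^{n_i}$. Evaluating at $n_i+1$ points whose images under $G_n$ are affinely independent, we see that $A_l$ converges. Hence $G_{n'}\circ G_n^{-1}$ is affine on the fiber.

Therefore $\Omega_i$ is a holomorphic affine bundle over $\C^{N_{i-1}}$. By Cartan's Theorem~B it has a holomorphic section, so it is a vector bundle. By Grauert's theorem, a holomorphic vector bundle over a contractible Stein manifold is trivial (see \cite{Fn} for both theorems).
\end{proof}

\section{Conjugation to a triangular family}\label{conjugation}

In this section we assume the hypotheses of Theorem~\ref{main}. Note that $\delta<1$. Let $S$ bound all the suprema in \eqref{sep}, and put $\eta=1/(20\sqrt p)$. Fix $0<r_0<1/2$ such that
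\begin{equation}\label{radius}
\delta':=\frac{1-r_0}{1+r_0}>\delta,\qquad 24C_0(1+eS)r_0\le\eta .
\end{equation}
Set $r(t)=r_0e^{-\delta\mu(t)}$ and $B_t=r(t)\B$. By Lemma~\ref{decay}, $\ph_{s,t}(cB_s)\subset cB_t$ for $0<c\le1$.

\begin{lemma}\label{cone}
Fix $i<p$, and write $z=(z',z'')$ with $z'=z^{\le i}$. Let $s\le t$.
\begin{enumerate}
\item If $z,w\in B_s$ and $\ph_{s,t}(z)'=\ph_{s,t}(w)'$, then $|z'-w'|\le\eta|z''-w''|$.
\item If $z\in B_s$ and $(d_z\ph_{s,t}\,v)'=0$, then $|v'|\le\eta|v''|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $s=t_0\le\dots\le t_n=t$ so that $\kappa_j=\int_{t_j}^{t_{j+1}}K_i$ equals $1$ for $j<n-1$, and $\kappa_{n-1}\le1$. Put $\Gamma_j=\int_{t_j}^{t_{j+1}}\gamma_i$ and $\epsilon_j=6C_0r(t_j)$. Define
\[
q_n=0,\qquad q_j=e^{-\Gamma_j}q_{j+1}+4\epsilon_j .
\]
We first check that $q_j\le\eta$. We have
\[
q_j=24C_0r_0\sum_{l=j}^{n-1}\exp\Big(-\delta\mu(t_l)-\int_{t_j}^{t_l}\gamma_i\Big).
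\]
The term $l=j$ of the sum is at most $1$. Let $j<l\le n-1$. Since $\mu$ is nondecreasing, $\gamma_i\ge-K_i$ and $\kappa_{l-1}=1$, the $l$-th term is at most
\[
e\int_{t_{l-1}}^{t_l}K_i(u)\exp\Big(-\delta\mu(u)-\int_{t_j}^u\gamma_i\Big)\,du .
\]
So the sum is at most $1+eS$, and $q_j\le\eta$ by \eqref{radius}. In particular $\epsilon_j\le1/4$.

Let $\xi_j=\ph_{s,t_j}(z)-\ph_{s,t_j}(w)$ in case (1), and $\xi_j=d_z\ph_{s,t_j}v$ in case (2). Applying Lemma~\ref{cauchy} to $\ph_{t_j,t_{j+1}}$ on the convex set $B_{t_j}$, we get
\[
\xi_{j+1}=L_{t_j,t_{j+1}}\xi_j+E_j,\qquad|E_j|\le C_0r(t_j)|\xi_j| .
\]
We claim that $|\xi_j'|\le q_j|\xi_j''|$. This holds for $j=n$ by assumption. If it holds for $j+1$, then \eqref{linear} gives
\[
e^{-\kappa_j}|\xi_j'|-|E_j|\le|\xi'_{j+1}|\le q_{j+1}\big(e^{-\kappa_j-\Gamma_j}|\xi_j''|+|E_j|\big).
\]
Put $x=e^{-\Gamma_j}q_{j+1}\le1$. As $2e^{\kappa_j}<6$, we obtain $|\xi_j'|\le x|\xi_j''|+\epsilon_j(|\xi_j'|+|\xi_j''|)$. Hence
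\[
|\xi_j'|\le\frac{x+\epsilon_j}{1-\epsilon_j}|\xi_j''|\le(x+4\epsilon_j)|\xi_j''|=q_j|\xi_j''| .
\]
The case $j=0$ of the claim proves the lemma.
\end{proof}

\begin{proposition}\label{straight}
There are univalent mappings $h_s\colon\frac14B_s\to\C^N$, $s\ge0$, with $|h_s(z)-z|\le|z|/20$ and $h_s(\frac14B_s)\supset\frac15B_s$, such that
\begin{equation}\label{psi}
\psi_{s,u}(z)=\frac5{r(u)}\,h_u\circ\ph_{s,u}\circ h_s^{-1}\Big(\frac{r(s)}5z\Big),\qquad z\in\B,\ s\le u,
\end{equation}
is a triangular family.
\end{proposition}
\begin{proof}
Fix $s\le t$ and $i<p$. With the notation of Lemma~\ref{cone}, put $\Phi=\ph_{s,t}^{\le i}$. By part (2) of that lemma, $\partial\Phi/\partial z'$ is invertible on $B_s$ and
\[
\|(\partial\Phi/\partial z')^{-1}\,\partial\Phi/\partial z''\|\le\eta .
\]
Given $z\in\frac12B_s$, we can therefore lift the segment from $z''$ to $0$ to a path in the level set of $\Phi$ through $z$. The first coordinate moves by at most $\eta|z''|$, so the path stays in a compact subset of $B_s$. It ends at a point $(\pi^i(z),0)$ such that
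\begin{equation}\label{proj}
\Phi(\pi^i(z),0)=\Phi(z),\qquad|\pi^i(z)-z'|\le\eta|z''| .
\end{equation}
By part (1) of the lemma, this is the only point of $B_s\cap\{z''=0\}$ on that level set. The implicit function theorem shows that $\pi^i$ is holomorphic. Differentiating \eqref{proj} we see that $d_z\pi^i$ vanishes on $\ker d_z\Phi$. Since $L_{s,t}$ is block diagonal, we also get $d_0\pi^i(v)=v'$.

Define $h_{s,t}\colon\frac12B_s\to\C^N$ as follows. For $i<p$ its $i$-th block is the $i$-th block of $\pi^i$, and its last block is the last block of $z$. Then
\begin{equation}\label{close}
d_0h_{s,t}=\id,\qquad|h_{s,t}(z)-z|\le|z|/20 .
\end{equation}
The Cauchy estimates give $\|dh_{s,t}-\id\|\le1/10$ on $\frac14B_s$. By Lemma~\ref{koebe}, $h_{s,t}$ is univalent there and its image contains $\frac15B_s$.

If $v\in\ker d_z\ph_{s,t}^{\le i}$, then $d_z\pi^j(v)=0$ for all $j\le i$. Comparing dimensions, we get
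\begin{equation}\label{kernel}
\ker d_zh_{s,t}^{\le i}=\ker d_z\ph_{s,t}^{\le i},\qquad z\in\tfrac14B_s .
\end{equation}
For $s\le u\le t$ let $\psi^{[t]}_{s,u}$ be given by \eqref{psi} with $h_{s,t},h_{u,t}$ in place of $h_s,h_u$. From $\ph_{s,t}=\ph_{u,t}\circ\ph_{s,u}$ and \eqref{kernel} it follows that the differential of $\psi^{[t]}_{s,u}$ preserves each subspace $\{v^{\le i}=0\}$. Since $\B$ is convex, $\psi^{[t]}_{s,u}$ satisfies (T3).

We now let $t\to\infty$. Put $h_{s,t}=\id$ for $s>t$. For each $s$, the holomorphic mappings on $\frac12B_s$ satisfying \eqref{close} form a compact metrizable space. By Tychonoff's theorem the families $(h_{s,t})_{s\ge0}$ have a cluster point $(h_s)_{s\ge0}$ as $t\to\infty$. Each $h_s$ satisfies \eqref{close}, hence is univalent on $\frac14B_s$ with image containing $\frac15B_s$. For fixed $s\le u$, the mapping $\psi_{s,u}$ is a locally uniform limit of a sequence of mappings $\psi_{s,u}^{[t]}$, so it satisfies (T3).

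By Lemma~\ref{decay} and \eqref{close},
\[
|\psi_{s,u}(z)|\le\tfrac{21}{19}\,e^{-(\delta'-\delta)(\mu(u)-\mu(s))}|z| .
\]
This gives (T1), and (T2) then follows from \eqref{psi}.

Finally, $d_0\psi_{s,u}=e^{\delta(\mu(u)-\mu(s))}L_{s,u}$. Set
\[
\nu_i(t)=\int_0^t(m_i-\delta m)\ge(1-\delta)\mu(t),\qquad\lambda=\frac{\ell-\delta}{1-\delta}.
\]
Then $1\le\lambda<2$, because $\ell+\delta<2$. Moreover $m\le m_i$ implies
\[
k_i-\delta m\le\ell m_i-\delta m\le\lambda(m_i-\delta m).
\]
So (T4) follows from \eqref{linear}.
\end{proof}

\section{Existence and essential uniqueness}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $(h_s)$ and $(\psi_{s,t})$ from Proposition~\ref{straight}. Let $z\in\B$ and $s\ge0$. By Lemma~\ref{decay} the point $\ph_{s,t}(z)$ eventually enters $r_0\B$, and from then on it is $O(e^{-\delta'\mu(t)})=o(r(t))$. This holds locally uniformly in $z$. Hence, for large $t$, the curve
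\[
t\longmapsto\frac5{r(t)}\,h_t(\ph_{s,t}(z))
\]
is an orbit of $\psi$. Let $\omega_s(z)\in\Omega_p$ be its class. The mapping $\omega_s\colon\B\to\Omega_p$ is univalent, and $\omega_s=\omega_t\circ\ph_{s,t}$. By \eqref{psi} every orbit arises in this way, so $\bigcup_s\omega_s(\B)=\Omega_p$.

Proposition~\ref{tower} provides a biholomorphism $F\colon\Omega_p\to\C^N$. Then $f_s=F\circ\omega_s$ is a Loewner chain with range $\C^N$. Composing $F$ with an affine map, we may assume that $f_0(0)=0$ and $d_0f_0=\id$. It follows that $f_s(z)=L_{0,s}^{-1}z+O(|z|^2)$.

If $g_s=g_t\circ\ph_{s,t}$ for all $s\le t$, the mappings $g_s\circ f_s^{-1}$ extend one another as $s$ increases. They define the required entire mapping $\Psi$. The converse is immediate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{diag}]
Suppose that a chain has range $\C^N$. For every $R>0$ the disc $\zeta\mapsto f_0(0)+\zeta R\,d_0f_0(e_1)$, $|\zeta|\le1$, lies in some $f_t(\B)$. Composing with $f_t^{-1}$ and using the Schwarz lemma, we get
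\[
R\,e^{-\int_0^ta_1}=R\,|L_{0,t}e_1|\le1 .
\]
Thus $\int_0^\infty a_1=\infty$. Conversely, assume that this integral diverges.

In case (1) we may take $c\ge1$. Use two blocks of size one, $\ell=1$ and $c-1<\delta<1$. We have $K_1=a_1\le cm$, so $\mu\to\infty$, and we have $\gamma_1\ge-(c-1)m$. The integral in \eqref{sep} is at most $c/(\delta-c+1)$.

In case (2), put $j$ and $j+1$ in the same block exactly when $a_{j+1}/a_j\to1$. There are $T,\kappa>0$ such that $k_i\le\frac32m_i$ and $\gamma_i\ge\kappa K_i$ for $t\ge T$. For $s\ge T$ the integral in \eqref{sep} is then at most $1/\kappa$. Theorem~\ref{main}, with $\ell=3/2$ and $\delta=1/4$, gives a chain $(f_s)_{s\ge T}$ with range $\C^N$. We complete it by $f_s=f_T\circ\ph_{s,T}$ for $s<T$.

In case (3) we may take $\delta>0$. Use blocks of size one and $\ell=1$. Then $\gamma_i\ge0$ and $K_i\le a_{N-1}$ for $i<N$, so \eqref{sep} holds.
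\end{proof}

\begin{remark}\label{fibers}
Suppose that in Theorem~\ref{main} we have $n_1=1$, and that the first component of $H$ is $\alpha_1(t)z_1$. Then $z_1\exp(-\int_0^t\alpha_1)$ is constant along the flow, so it defines a holomorphic function on the range. In this case the first component of $h_s$ is $z_1$, and the level sets of this function are the fibers of $\Omega_p\to\Omega_1$. By Proposition~\ref{tower} they are all biholomorphic to $\C^{N-1}$.
\end{remark}

\section{Normal chains}

We now prove Theorem~\ref{normal}. Here $m=a_1$. The sufficiency of condition (2) adapts the parametric Poincar\'e--Dulac method of \cite{Ar1}; compare also the non-autonomous normal forms of \cite{Si}. The necessity is an argument of Perron type, see \cite{Co}. For constant $\Lambda$, related examples are given in \cite{Ar1,Vo}.

\begin{proof}[Proof that (2) implies (1)]
Choose $t_0=0$ and $t_n$ with $\mu(t_n)=n\tau$. Put $\ph_n=\ph_{t_n,t_{n+1}}$ and $L_n=d_0\ph_n=\Diag(\lambda_1(n),\dots,\lambda_N(n))$. Then $e^{-K}\le|\lambda_j(n)|\le e^{-\tau}$.

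We claim that for each $q\ge2$ there are polynomial mappings $P_n(z)=z+O(|z|^2)$ of degree less than $q$, with coefficients bounded in $n$, such that
\begin{equation}\label{jet}
P_{n+1}\circ\ph_n-L_nP_n=O(|z|^q).
\end{equation}
For $q=2$ take $P_n=\id$. To pass from $q$ to $q+1$, add to $P_n$ terms $c_nz^Ie_j$ with $|I|=q$. For each pair $(I,j)$ we must solve
\[
\lambda(n)^Ic_{n+1}-\lambda_j(n)c_n=d_n,
\]
where $(d_n)$ is bounded by the Cauchy estimates. If $\sigma_{I,j}=-1$, then $|\lambda_j(n)/\lambda(n)^I|\le1/e$ for all $n$, and the solution with $c_0=0$ is bounded. If $\sigma_{I,j}=1$, then $|\lambda(n)^I/\lambda_j(n)|\le1/e$ for all $n$. In this case iterating the relation $c_n=(\lambda(n)^Ic_{n+1}-d_n)/\lambda_j(n)$ gives a bounded solution, as a convergent series. This proves the claim.

Take $q$ with $q\tau/2>K$. By the Schwarz lemma, the left side of \eqref{jet} is at most $C|z|^q$ on $\B$, with $C$ independent of $n$. By Lemma~\ref{decay}, $|\ph_{t_n,t_l}(z)|\le e^{-(l-n)\tau/2}|z|$ on $\frac13\B$. So consecutive terms of the sequence $L_{t_n,t_l}^{-1}P_l\circ\ph_{t_n,t_l}$, $l\ge n$, differ on $\frac13\B$ by at most
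\[
Ce^{K}e^{-(q\tau/2-K)(l-n)}|z|^q .
\]
The limits $h_n$ satisfy $h_{n+1}\circ\ph_n=L_nh_n$, and $|h_n(z)-z|\le C'|z|^2$ uniformly in $n$. By Lemma~\ref{koebe} they are univalent on a common ball, and their images contain a common ball about $0$. Thus
\[
f_s(z)=L_{0,t_n}^{-1}h_n(\ph_{s,t_n}(z)),\qquad n\text{ large},
\]
is a Loewner chain with $d_0f_s=L_{0,s}^{-1}$. Its range is $\C^N$, since $L_{0,t_n}\to0$.

Given $r<1$, Lemma~\ref{decay} lets us choose $n$ so that $\ph_{s,t_n}(r\B)\subset\frac13\B$, while $[s,t_n]$ is covered by a number of intervals $[t_l,t_{l+1}]$ bounded independently of $s$. Then $L_{0,s}f_s=L_{s,t_n}^{-1}h_n\circ\ph_{s,t_n}$ is bounded on $r\B$ uniformly in $s$.
\end{proof}

\begin{proof}[Proof that (1) implies (2)]
Fix $j$ and $I$ with $|I|\ge2$. Write $L_{0,t}=\Diag(\lambda_1(t),\dots,\lambda_N(t))$, and set
\[
\rho(t)=\int_0^t(I\cdot a-a_j),\qquad\text{so that}\qquad|\lambda(t)^I/\lambda_j(t)|=e^{-\rho(t)} .
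\]
Given a locally bounded measurable weight $w\ge0$, choose $b(t)$ with $|b|=w$ and $b\lambda^I/\lambda_j=we^{-\rho}$. Consider
\[
H(z,t)=\Lambda(t)z+b(t)z^Ie_j .
\]
This is a Herglotz vector field if $w=a_1$. It is also one if $w=a_N$, $z^I=z_1z_N$ and $j=N$. Variation of constants gives
\[
\ph_{0,t}(z)=L_{0,t}\big(z+\beta(t)z^Ie_j\big)+O(|z|^{|I|+1}),\qquad\beta(t)=\int_0^twe^{-\rho}.
\]
Let $(f_t)$ be a normal chain for $H$, and let $c(t)$ be the coefficient of $z^Ie_j$ in $L_{0,t}f_t$. Comparing coefficients in $f_0=f_t\circ\ph_{0,t}$, we find $c(0)=\beta(t)+c(t)\lambda(t)^I/\lambda_j(t)$. Since $c(t)$ is bounded,
\begin{equation}\label{perron}
|c(0)-\beta(t)|\le Ce^{-\rho(t)} .
\end{equation}

First take $w=a_N$, $z^I=z_1z_N$ and $j=N$. Then $\rho=\mu\to\infty$, so \eqref{perron} gives $\int_s^\infty a_Ne^{-\mu}\le Ce^{-\mu(s)}$. Hence $\int_s^ta_N\le Ce$ whenever $\mu(t)-\mu(s)\le1$, and in general
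\begin{equation}\label{bunch}
\int_s^ta_N\le K_0\big(1+\mu(t)-\mu(s)\big),\qquad s\le t .
\end{equation}

Next take $w=a_1$ and any pair $(I,j)$. Choose $s_0=0$ and $s_n$ with $\mu(s_n)=n$, and put $x_n=e^{-\rho(s_n)}$. By \eqref{bunch} the oscillation of $\rho$ on $[s_n,s_{n+1}]$ is bounded in $n$. So $\beta(s_{n+1})-\beta(s_n)$ is comparable to $x_n$. There are two cases.

If $\sum x_n=\infty$, then \eqref{perron} gives $\sum_{l\le n}x_l\le C'x_n$ for all $n$. The partial sums then grow geometrically, and $x_l\le C'(1-1/C')^{n-l}x_n$ for $l\le n$.

If $\sum x_n<\infty$, then $c(0)=\lim\beta(t)$, and \eqref{perron} gives $\sum_{l\ge n}x_l\le C'x_n$. The tails then decay geometrically, and $x_l\le C'(1-1/C')^{l-n}x_n$ for $l\ge n$.

In both cases there are a sign $\sigma_{I,j}$ and constants $c',C''>0$ such that
\[
\sigma_{I,j}\big(\rho(t)-\rho(s)\big)\ge c'\big(\mu(t)-\mu(s)\big)-C'',\qquad s\le t .
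\]
Hence the inequality in (2) holds for this pair as soon as $\tau$ is large. For $|I|\ge2K_0+1$ it holds with $\sigma_{I,j}=1$ for every $\tau\ge1$, by \eqref{bunch}. Only finitely many pairs remain, so a single $\tau$ works for all of them. Finally take $K=K_0(1+\tau)$.
\end{proof}

\section{Counterexamples}

Both examples rest on the following argument of Forn\ae ss \cite{Fo}.

\begin{lemma}\label{short}
Let $X$ be a complex surface which is an increasing union of open sets $X_n$. Suppose that each $X_n$ has coordinates $(x_n,y_n)$ mapping it onto a ball centered at $0$ of radius in $[\frac12,1]$, and that all these coordinates vanish at one point $o$. Suppose that on $X_n$
\[
y_{n+1}=c_ny_n^2+\epsilon_nx_n,
\]
where $0<c_n\le\frac12$, $\sum2^{-n}|\log c_n|<\infty$ and $|\epsilon_n|\le\frac12e^{-2^{n+1}}$. Then $X$ carries a nonconstant bounded plurisubharmonic function. In particular $X$ is not biholomorphic to $\C^2$.
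\end{lemma}
\begin{proof}
Put $v_n=2^{-n}\log|y_n|$ and $u_n=\max(v_n,-1)$. The recurrence gives $|y_{n+1}|\le\max(|y_n|,e^{-2^n})^2$, so $u_{n+1}\le u_n$ on $X_n$. The limit $u$ is plurisubharmonic on $X$, takes values in $[-1,0]$, and satisfies $u(o)=-1$.

Choose $n$ such that $2^{-n}\log4+\sum_{j\ge n}2^{-j-1}|\log(c_j/2)|\le1/2$, and take a point where $y_n=1/4$. If $j\ge n$ and $v_j\ge-1/2$ at this point, then $c_j|y_j|^2\ge e^{-2^{j+1}}\ge2|\epsilon_j|$. Hence $v_{j+1}\ge v_j-2^{-j-1}|\log(c_j/2)|$. By induction $v_j\ge-1/2$ for all $j\ge n$, so $u\ge-1/2$ at this point.
\end{proof}

\subsection*{1}
The first assertion of Theorem~\ref{old} does not extend to arbitrary time-dependent diagonal linear parts, even for $N=2$. Let $(x_n,y_n)=(z_2,z_1)$ for $n$ even, and $(x_n,y_n)=(z_1,z_2)$ for $n$ odd. In the coordinates $(x,y)=(x_n,y_n)$ define
\[
H=\begin{cases}(-2^{n+1}x,\,-y),&2n\le t<2n+1,\\(-x+y^2,\,-y),&2n+1\le t<2n+2.\end{cases}
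\]
This is a Herglotz vector field with diagonal linear part and $a_1,a_2\ge1$. The flow from time $2n$ to time $2n+2$ gives
\[
y_{n+1}=e^{-3}(1-e^{-1})y_n^2+e^{-1-2^{n+1}}x_n .
\]
Lemma~\ref{short} applies with $X_n=f_{2n}(\B)$, for any Loewner chain $(f_s)$. So the range is not biholomorphic to $\C^2$.

\subsection*{2}
The bound $\delta<1$ for blocks of size one is optimal for the tower of bundles. Put $b_n=\log\frac{n+2}{n+1}$ and $T_n=\pi(n+2)$. On the ball of $\C^3$ define
\[
H=\begin{cases}(0,\,0,\,-2^{n+1}z_3),&3n\le t<3n+1,\\(-b_nz_1,\,-z_2,\,-z_3+z_2^2),&3n+1\le t<3n+2,\\T_n\,(0,\,-z_2+z_1z_3,\,-z_3-z_1z_2),&3n+2\le t<3n+3.\end{cases}
\]
This is a Herglotz vector field with $a_1\le a_2\le a_3$ and $\mu(3n)=\log(n+1)\to\infty$. Over each interval $[3n,3n+3]$ the integral of $a_2e^{-\mu}$ is at most $1+\pi$, and the integral of $a_3-a_2$ is at least $2$. Also $\int_0^\infty a_1e^{-\mu}=1$. So \eqref{sep} holds with $\delta=1$.

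Let $X$ be the level set $\{e^{\mu(t)}z_1=1/2\}$ in the range, with the coordinates $x_n=z_3$, $y_n=z_2$ at time $3n$. On $X$ we have $T_nz_1=\pi/2$ during the third phase. That phase therefore acts as $(z_2,z_3)\mapsto e^{-T_n}(z_3,-z_2)$, and
\[
y_{n+1}=e^{-T_n-1}\big((1-e^{-1})y_n^2+e^{-2^{n+1}}x_n\big).
\]
By Lemma~\ref{short}, $X$ is not biholomorphic to $\C^2$. Thus the conclusion of Remark~\ref{fibers} fails for $\delta=1$.

This example does not decide Problem~\ref{problem} for $N\ge3$. It shows that a positive answer cannot come from fibering the range over its slowest coordinate with Euclidean fibers.

\end{document}
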